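\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Res}{\mathrm{Res}\,}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{\bf Holographic conductivity from horizon data\\ in general higher-derivative gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the DC and Hall conductivities of holographic lattices for an arbitrary covariant, gauge-invariant Lagrangian of a metric, a Maxwell field and neutral scalars, with any number of derivatives. We show that the response obeys a closed system of equations on the horizon, and that this system and its currents follow from one residue of the Lagrangian. The closure is exact in the couplings. In the derivative expansion the system fixes the conductivities to all orders. For linear axion backgrounds and Lagrangians without derivatives of the curvatures or second derivatives of the scalars, we evaluate the residue in terms of the Wald entropy, the charge and the Hessian of the Lagrangian. Dilaton-coupled Lovelock terms drop out of the resulting formulas, while generic curvature-squared terms add a thermal conductivity.
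\end{abstract}

\section{Introduction}

Holography turns transport in a strongly coupled field theory into a problem of linear perturbations of a black brane. A finite DC response requires momentum relaxation. This can be supplied by linear axion fields \cite{AW} or by a general periodic deformation, called a holographic lattice.

In two-derivative gravity the DC response is fixed at the horizon. Homogeneous backgrounds give explicit formulas \cite{DG14,BDL}, and general lattices give a system of Stokes equations for a horizon fluid \cite{DG15,BDG,DGGM15}. At zero temperature the horizon data can be taken from Sen's entropy function \cite{Sen,Erd}.

With higher derivatives, homogeneous backgrounds have been treated one model at a time \cite{CGS,BGKL,JLLP,LLL,MHB}. Hao, Fang and Cheng \cite{HFC} found that a constant Gauss-Bonnet coupling drops out of the horizon formulas of Einstein-Maxwell-dilaton-axion theory, and asked what happens when it depends on the dilaton. For lattices, the closest work is that of Donos, Gauntlett, Griffin and Melgar \cite{DGGM17}. They showed that in a general theory the boundary transport fluxes equal fluxes at the horizon. To compute those fluxes one also needs closed equations on the horizon. They obtained such equations for Gauss-Bonnet gravity, using the fact that its field equations are of second order. The recent higher-derivative membrane formulas of \cite{BCMT} concern translationally invariant plasmas. To our knowledge, closure has not been shown for general theories.

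In this paper we prove closure for every covariant, gauge-invariant Lagrangian. The background may be inhomogeneous, non-static and magnetised. The main result is (\ref{main}). We then evaluate it for a large class of axion models in (\ref{hom}), which contains the conductivity formulas of \cite{HFC} and answers their question.

We borrow three ideas. Paulos \cite{Paulos} extracted transport coefficients of homogeneous branes from a pole of the Lagrangian. Boost symmetry at the bifurcation surface is a standard tool in work on black hole entropy \cite{IW,Wall}. Pairing a horizon flow with a time-reversed flow was used in \cite{DGGLM} to derive Onsager relations in two-derivative gravity.

Section 2 specifies the theories and backgrounds. Section 3 derives the horizon equations. Section 4 solves them for axion models in a magnetic field, section 5 treats the extremal limit, and section 6 is a summary.

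\section{Higher-derivative theories and their black branes}

We set $16\pi G=1$ and consider
\begin{equation}
S=\int d^{d+2}x\,\LL,\qquad \LL=\sqrt{-g}\,L,\qquad \Psi=(g_{\mu\nu},A_\mu,\phi^I).
\end{equation}
Here $L$ is any smooth scalar function of the metric, the Riemann tensor, $F=dA$, the neutral scalars $\phi^I$, and finitely many of their covariant derivatives. Scalars that enter only through derivatives are called axions. The variations of the density, without any integration by parts, are
\begin{equation}
\LL_1(p)=\partial_\ep\LL[\Psi+\ep p]\big|_0,\qquad
\LL_2(p,q)=\partial_\ep\partial_{\ep'}\LL[\Psi+\ep p+\ep' q]\big|_0 .
\end{equation}

The background is a solution invariant under $\xi=\partial_t$. It is periodic in $x^1,\dots,x^d$, up to gauge transformations and constant shifts of the axions. Brackets $\langle\cdot\rangle$ denote the average over a period cell. As usual for a thermal state, we assume a bifurcate Killing horizon. There are then Kruskal coordinates $(U,V,x^i)$ in which $\Psi$ is smooth and
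\begin{equation}
\xi=\kappa(V\partial_V-U\partial_U),\qquad \kappa=2\pi T .
\end{equation}
The exterior is $U,V>0$, and the future horizon is $U=0$. The metric on $U=V=0$ is $h_{ij}$. The potential $A_t=\xi\cdot A$ vanishes on the horizon. Define
\begin{equation}
z=UV,\qquad v=\kappa^{-1}\log V,\qquad \bar v=-\kappa^{-1}\log U .
\end{equation}
We extend the ingoing coordinates $(v,z,x^i)$ to the boundary, with $\xi=\partial_v$ everywhere and $v=t$ near the boundary. At $z=0$,
\begin{equation}
g_{vv}=g_{vi}=0,\qquad \partial_zg_{vv}=-2\kappa g_{vz}\neq0 . \label{hor}
\end{equation}

We call a field \emph{regular} if it is smooth in $(v,z,x)$ at $z=0$. We call it \emph{smooth} if it is smooth in $(U,V,x)$, including at $U=V=0$. A stationary regular tensor is $V^{-n}$ times a smooth one, for some $n$.

For a quantity of the form $(UV)^{-n}\times$ smooth, let $\Res$ be the coefficient of $U^{-1}V^{-1}$ in its expansion about $U=V=0$. Densities under $\Res$ are taken in Kruskal coordinates. The residue commutes with $\partial_i$ and annihilates $U$- and $V$-derivatives. We call a sum of terms $U^{-n}\times$ smooth and $V^{-n}\times$ smooth \emph{one-sided}. One-sided quantities have no residue, and they stay one-sided under differential operators with smooth coefficients.

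\section{DC conductivities from horizon data}

\subsection{Perturbation and conserved currents}

Let $X=(u^i,\tau,w)$ be a vector and two functions depending only on $x$. We say that $X$ has \emph{slopes} $(E,\zeta)$ if $u$, $w-E\cdot x$ and $\tau-\zeta\cdot x$ are periodic. Associate with $X$ the gauge transformation
\begin{equation}
\begin{gathered}
X^\mu\partial_\mu=-u^i\partial_i-\tau\xi,\qquad \lambda_X=w-\tau A_t,\\
\delta_X\Psi=(\pounds_Xg,\ i_XF+d\lambda_X,\ X\cdot\partial\phi).
\end{gathered}
\end{equation}
Write $a\odot b=\frac12(a\otimes b+b\otimes a)$ and $X^\flat=g(X,\cdot)$. Multiplying $X^\mu$ and $\lambda_X$ by a function $f$ gives
\begin{equation}
\delta_{fX}\Psi=f\,\delta_X\Psi+(2\,df\odot X^\flat,\ \lambda_X\,df,\ 0). \label{prod}
\end{equation}
The last term, for $f=v$ and $f=\bar v$, defines
\begin{equation}
N^+_X=(2\,dv\odot X^\flat,\ \lambda_Xdv,\ 0),\qquad
N^-_X=(2\,d\bar v\odot X^\flat,\ \lambda_Xd\bar v,\ 0).
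\end{equation}
Both are stationary, and $VN^+_X$ and $UN^-_X$ are smooth.

A DC perturbation with electric field $E$ and thermal source $\zeta=-\nabla T/T$ is a solution of the linearised equations of the form
\begin{equation}
\delta\Psi=N^+_{X_0}+p,\qquad X_0=(0,\ \zeta\cdot x,\ E\cdot x), \label{DC}
\end{equation}
where $p$ is stationary, periodic, regular and carries no boundary source. Subtracting $\delta_{vX_0}\Psi$ gives the familiar ansatz with $\delta A=-v(E-A_t\zeta)+\dots$ and $\delta g=2v\,\zeta\odot\xi^\flat+\dots$. As in \cite{DG15,DGGM17}, we take the existence of this solution as given.

The currents are those of \cite{DGGM17}, which we write covariantly so that they are smooth on the background. For one-forms $a,b$ put
\begin{equation}
m(a,b)=(-2\,a\odot\xi^\flat,\ b-A_ta,\ 0).
\end{equation}
If $a$ and $b$ are closed and the fields are stationary, this is locally a gauge variation, and $\LL_1(m)=-(\xi\cdot a)\LL$. The linear operator $\LL_1(m)+(\xi\cdot a)\LL$ therefore vanishes on closed forms.

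The derivatives of $a$ at a point can be expressed through its totally symmetrised covariant derivatives and the covariant derivatives of $da$. An exact form can give the former arbitrary values, so they cannot appear in the operator. The same holds for $b$. Fixing one such covariant rewriting and integrating by parts, we get
\begin{equation}
\LL_1(m(a,b))+(\xi\cdot a)\LL=\tfrac12\QQ^{\mu\nu}(da)_{\mu\nu}+\tfrac12\JJ^{\mu\nu}(db)_{\mu\nu}+\partial_\mu\Theta^\mu(da,db). \label{cur}
\end{equation}
This holds off shell for every stationary configuration. On shell, taking $a,b$ stationary and without $dv$ components gives $\partial_m\JJ^{mn}=\partial_m\QQ^{mn}=0$ for $m,n\in\{z,i\}$. The electric and heat currents are $J^i=\JJ^{zi}$ and $Q^i=\QQ^{zi}$, as densities in $(v,z,x)$.

Translating (\ref{DC}) by a period adds $N^+_X$ with constant $X=(0,c,c')$. By (\ref{prod}), this is the rescaling $v\to(1-c)v$ together with the shift $A_t\to A_t+c'$. Its effect on (\ref{cur}) is, to first order,
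\begin{equation}
\begin{gathered}
\JJ^{mn}\to(1-c)\JJ^{mn},\qquad \QQ^{mn}\to(1-2c)\QQ^{mn}-c'\JJ^{mn},\\
\Theta^i(da,db)\to(1-c)\,\Theta^i\big((1-c)da,\ db-c'da\big).
\end{gathered}\label{scal}
\end{equation}
Hence $\delta\JJ+(\zeta\cdot x)\JJ$ and $\delta\QQ+2(\zeta\cdot x)\QQ+(E\cdot x)\JJ$ are periodic. The background $J^i$ and $Q^i$ vanish at the horizon, because $dz=UdV+VdU$ vanishes at $U=V=0$.

Let $M^{ij}=\int dz\,\JJ^{ij}$ and $M_T^{ij}=\int dz\,\QQ^{ij}$ be the background magnetisations. The transport fluxes $\bar J^i$ and $\bar Q^i$ are the boundary averages of the periodic parts of $\delta J^i$ and $\delta Q^i$, plus $\langle M^{ij}\rangle\zeta_j$ and $\langle 2M_T^{ij}\zeta_j+M^{ij}E_j\rangle$ respectively. Integrating the linearised conservation laws over $z$ and a cell gives the result of \cite{DGGM17},
\begin{equation}
\bar J^i=\langle\delta J^i_H\rangle,\qquad \bar Q^i=\langle\delta Q^i_H\rangle , \label{flux}
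\end{equation}
where $H$ means $z=0$. The conductivities are defined by $\bar J=\sigma E+T\alpha\zeta$ and $\bar Q=T\bar\alpha E+T\bar\kappa\zeta$.

\subsection{Regularity at the horizon}

A higher-derivative constraint contains many radial derivatives of $p$, so closure is not obvious. We first show that only $d+2$ functions prevent $p$ from being smooth.

The forms $dx^i$, $dz$ and $z\,dv=U dV/\kappa$ are smooth, and so is $dUdV=\kappa\,dvdz-\kappa^2z\,dv^2$. In particular,
\begin{equation}
p_{vv}dv^2+2p_{vz}dvdz=\frac{2p_{vz}}{\kappa}\,dUdV+(p_{vv}+2\kappa z\,p_{vz})\,dv^2 .
\end{equation}
A stationary regular perturbation $p=(p_{\mu\nu},p_\mu,p^I)$ is therefore smooth if the four quantities
\begin{equation}
p_{vv},\qquad p_{vi},\qquad \partial_zp_{vv}+2\kappa p_{vz},\qquad p_v \label{obs}
\end{equation}
vanish at $z=0$.

By (\ref{hor}), the first can be removed by a periodic diffeomorphism $\psi(x)\partial_z$, cut off away from the horizon. This does not change $\bar J$ or $\bar Q$. For $N^+_X$, the four quantities equal
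\begin{equation}
0,\qquad -h_{ij}u^j,\qquad 2\kappa g_{vz}\tau+(\text{a term linear in }u),\qquad w .
\end{equation}
We can thus match the remaining three by solving for $u$, $\tau$ and $w$ in turn. In this gauge,
\begin{equation}
\delta\Psi=N^+_X+p_{\rm sm}, \label{nf}
\end{equation}
where $X$ has slopes $(E,\zeta)$ and $p_{\rm sm}$ is stationary, periodic and smooth. No field equation was used.

\subsection{The horizon equations}

For $X=(u,\tau,w)$ and $Y=(u',\tau',w')$ define
\begin{equation}
\RR(X,Y)=\kappa^2\,\Res\LL_2(N^+_X,N^-_Y). \label{R}
\end{equation}
This is a bilinear differential expression on the horizon. Its coefficients depend only on $L$ and on finitely many derivatives of the background at $U=V=0$. Our main result is the following.

\medskip
\noindent\emph{The expression $\RR$ involves $\tau,w,\tau',w'$ only through their gradients. For every DC perturbation, the field $X$ in (\ref{nf}) satisfies}
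\begin{equation}
\boxed{\ \langle\RR(X,Y)\rangle=E'\cdot\bar J+\zeta'\cdot\bar Q\ } \label{main}
\end{equation}
\emph{for every $Y$ with arbitrary slopes $(E',\zeta')$.}
\medskip

For periodic $Y$ the right side is zero, and (\ref{main}) is a closed system of $d+2$ equations for $(u^i,\tau,w)$. For $Y$ with slopes it gives the fluxes.

The reason for closure is that $\LL_2(p_{\rm sm},N^-_Y)$ has poles only in $U$. Therefore
\begin{equation}
\kappa^2\,\Res\LL_2(\delta\Psi,N^-_Y)=\RR(X,Y), \label{drop}
\end{equation}
however many derivatives of $p_{\rm sm}$ occur. The rest of the proof has three steps.

\paragraph{The currents.} Take $Y=(0,\tau',w')$ and $f=v-\bar v=\kappa^{-1}\log z$. For any stationary configuration, $\delta_{fY}\LL=-\partial_\mu(f\tau'\xi^\mu\LL)=0$. By (\ref{prod}), $\delta_{fY}\Psi=m(fd\tau',fdw')+N^+_Y-N^-_Y$. Equation (\ref{cur}) then gives
\begin{equation}
\LL_1(N^-_Y)=\LL_1(N^+_Y)+\partial_\mu f\,\big(\QQ^{\mu i}\partial_i\tau'+\JJ^{\mu i}\partial_iw'\big)+\partial_\mu\Theta^\mu(df\wedge d\tau',df\wedge dw'). \label{id}
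\end{equation}
Vary this identity by any perturbation of the form (\ref{nf}), on shell or not, and take the residue.

The variation of $\LL_1(N^+_Y)$ has poles only in $V$. On the left, $N^-_Y$ itself varies by
\[
\delta N^-_Y=-\tau'\big(2\,d\bar v\odot\delta g(\xi,\cdot),\ \delta A_t\,d\bar v,\ 0\big).
\]
Here $\delta A_t$ is smooth. So is $\delta g(\xi,\cdot)$, because $N^+_X$ contributes $X^\flat+g(X,\xi)dv$ and $g(X,\xi)=O(z)$. Thus $\LL_1(\delta N^-_Y)$ has poles only in $U$. Using (\ref{drop}) and $dU\wedge dV=\kappa\,dz\wedge dv$, we are left with
\begin{equation}
\RR(X,Y)=\delta Q^i_H\partial_i\tau'+\delta J^i_H\partial_iw'+\partial_iC^i,\qquad C^i=\kappa^2\,\Res\delta\Theta^i . \label{JQ}
\end{equation}
The vector $C^i$ is linear in $d\tau'$, $dw'$ and their derivatives.

We must check that $C^i$ is periodic when $X$ has slopes. By (\ref{scal}), its change over a period is the residue of the background operator $\Theta^i$ acting on combinations of $df\wedge d\tau'$ and $df\wedge dw'$. This residue vanishes, since $df=(dU/U+dV/V)/\kappa$ is one-sided. Averaging (\ref{JQ}) and using (\ref{flux}) proves (\ref{main}) for $u'=0$.

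\paragraph{The constants.} Equation (\ref{JQ}) shows that $\RR(X,Y)=0$ for constant $Y=(0,c,c')$. To treat the first argument, let $\iota$ exchange $U$ and $V$. The time-reversed background $\Psi^T=(\iota^*g,-\iota^*A,\iota^*\phi)$ solves the theory $L^T$ obtained by reversing $F$ and the orientation. This map sends $N^\pm_X$ to $N^\mp_{X^T}$, where $X^T=(-u,\tau,w)$. Hence
\begin{equation}
\RR^T(X^T,Y^T)=\RR(Y,X). \label{rev}
\end{equation}
Since $L^T$ belongs to our class of theories, constants drop out of the first argument as well. In particular, $\RR(X,Y)$ is periodic for all slopes.

\paragraph{The equations.} Integration by parts gives $\LL_2(\delta\Psi,q)=q\cdot\mathsf E(\delta\Psi)+\partial_\mu(\cdots)^\mu$, where $\mathsf E(\delta\Psi)=0$ are the linearised field equations. Put $q=N^-_Y$, with $Y$ supported in a small ball in $x$. The $U$- and $V$-derivatives have no residue, and the $x$-derivatives integrate to zero. By (\ref{drop}), $\int d^dx\,\RR(X,Y)=0$.

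A partition of unity extends this to every periodic $Y$. A general $Y$ is the sum of a periodic one and $(0,\zeta'\cdot x,E'\cdot x)$, which completes the proof of (\ref{main}).

\subsection{Solving the horizon equations}

Whenever the source-free system has only constant solutions, (\ref{main}) determines the conductivities. We now show that this is the case to all orders in the derivative expansion. Let
\begin{equation}
L=L_0+\sum_{n\geq1}\beta^nL_n,\qquad L_0=R-\mathcal V(\phi)-\tfrac12G_{IJ}\nabla\phi^I\cdot\nabla\phi^J-\tfrac14ZF^2 ,
\end{equation}
with $Z(\phi)>0$ and $G_{IJ}(\phi)$ positive definite. Take the background to be a formal series in $\beta$, so that $\RR=\sum\beta^n\RR_n$. Assume that translations are broken on the leading-order horizon: no nonzero periodic Killing vector of $h_{ij}$ annihilates all the $\phi^I$.

Since $N^-_Y$ is proportional to $dU/U$, the last step of the proof selects the constraint components of the field equations at $U=0$. For $L_0$ these are the Stokes equations of \cite{BDG,DGGM15}:
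\begin{equation}
\begin{gathered}
\nabla_iu^i=0,\qquad \partial_i\delta J_H^i=0,\qquad \delta J_H^i=\rho u^i+\sqrt h\,Z\cE^i,\qquad \cE_i=\partial_iw+F_{ij}u^j,\\
\sqrt h\big(-2\nabla^j\nabla_{(i}u_{j)}+G_{IJ}\partial_i\phi^I\,u\cdot\partial\phi^J\big)
=\rho\,\partial_iw+4\pi T\sqrt h\,(\partial_i\tilde\tau+\varpi_{ij}u^j)+F_{ij}\delta J_H^j .
\end{gathered}
\end{equation}
Here $\rho$ is the horizon charge density, $\varpi$ is a background two-form, and $\tilde\tau-\tau$ is periodic and linear in $u$. For zero slopes, contracting the last equation with $u^i$ gives
\begin{equation}
\big\langle\sqrt h\,\big(2\nabla_{(i}u_{j)}\nabla^{(i}u^{j)}+G_{IJ}\,u\cdot\partial\phi^I\,u\cdot\partial\phi^J+Z\cE_i\cE^i\big)\big\rangle=0 .
\end{equation}
Thus $u=0$, and then $w$ and $\tau$ are constant.

The Stokes system is elliptic in the sense of Douglis and Nirenberg. By (\ref{rev}) its adjoint is the time-reversed system, whose kernel also consists of the constants. At order $\beta^n$ we must solve
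\begin{equation}
\langle\RR_0(X^{(n)},Y)\rangle=-\sum_{k=1}^n\langle\RR_k(X^{(n-k)},Y)\rangle\qquad\text{for all periodic }Y .
\end{equation}
The right side vanishes for constant $Y=(0,c,c')$. By the Fredholm alternative, a periodic $X^{(n)}$ exists and is unique up to constants. The same argument applies at order zero after subtracting $X_0$. \emph{At every order in $\beta$, the conductivities are therefore determined by finitely many derivatives of the background at the horizon.}

The Onsager relations follow at any coupling. Let $X$ come from a DC perturbation of $\Psi$ with sources $(E,\zeta)$, and $X'$ from one of $\Psi^T$ with sources $(E',\zeta')$. By (\ref{rev}), $\RR(X,X'^T)=\RR^T(X',X^T)$. Applying (\ref{main}) to both sides gives
\begin{equation}
\sigma^{ij}[\Psi]=\sigma^{ji}[\Psi^T],\qquad \alpha^{ij}[\Psi]=\bar\alpha^{ji}[\Psi^T],\qquad \bar\kappa^{ij}[\Psi]=\bar\kappa^{ji}[\Psi^T].
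\end{equation}

\section{Hall conductivity from horizon data}

\subsection{The residue for linear axion backgrounds}

Now let $L$ be any function of $g$, $R_{\mu\nu\rho\sigma}$, $F$, $\phi$ and $\nabla\phi$. Consider a homogeneous solution
\begin{equation}
\begin{gathered}
ds^2=2\Omega(z)\,dUdV+h_{ij}(z)dx^idx^j,\qquad \Omega(0)=1,\\
F=dA_t\wedge dt+\tfrac12B_{ij}dx^i\wedge dx^j,\qquad \phi^I=\phi^I(z)+k^I_ix^i ,
\end{gathered}
\end{equation}
where $k^I_i\neq0$ only for axions. The coefficients of $\RR$ are constant. For $Y=(u',\zeta'\cdot x,E'\cdot x)$ with constant $u'$, the average in (\ref{main}) depends on $X$ only through $\langle u\rangle$ and the slopes. We may therefore take $X=(u,\zeta\cdot x,E\cdot x)$ with constant $u$, and evaluate $\RR$ at $x=0$.

Introduce the coframe $\theta^\mu=dx^\mu+\ep X^\mu dv+\ep'Y^\mu d\bar v$. Explicitly,
\begin{equation}
\begin{gathered}
\theta^V=dV-V\cA,\qquad \theta^U=dU+U\cA,\qquad \theta^i=dx^i-\ep u^idv-\ep'u'^id\bar v,\\
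\cA=\kappa(\ep\tau\,dv+\ep'\tau'd\bar v).
\end{gathered}
\end{equation}
Consider the fields $\hat g=g_{\mu\nu}\theta^\mu\theta^\nu$, $\hat A=A+\ep\lambda_Xdv+\ep'\lambda_Yd\bar v$ and $\hat\phi=\phi$. At $x=0$ the volume form is unchanged.

The first variations of this family are $N^+_X$ and $N^-_Y$. Its mixed second variation is the metric term $2g(X,Y)\,dv\,d\bar v$. The part of this term proportional to $\tau\tau'$ is smooth. The other part is independent of $x$, so on shell it changes $\LL$ by $U$- and $V$-derivatives only. Neither part has a residue. Hence $\RR=\kappa^2\Res\partial_\ep\partial_{\ep'}\LL[\hat\Psi]\big|_0$, and we need the frame components of the curvatures.

Let $\Gamma$ be the background Christoffel symbols and $\cF=d\cA$. The connection $\omega^\mu{}_\nu=\Gamma^\mu_{\nu\rho}\theta^\rho-\kappa^{-1}(\partial_\nu\xi^\mu)\cA$ preserves $\hat g$. Since $\xi$ is Killing, its torsion and curvature are
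\begin{equation}
-\kappa^{-1}\xi^\mu\cF\qquad\text{and}\qquad \tfrac12R^\mu{}_{\nu\rho\sigma}\theta^\rho\wedge\theta^\sigma-\kappa^{-1}(\nabla_\nu\xi^\mu)\cF . \label{curv}
\end{equation}
Up to one-sided terms of order $\ep\ep'$,
\begin{equation}
\cF=\ep\,\frac{\zeta_i\theta^i\wedge\theta^V}{V}-\ep'\,\frac{\zeta'_i\theta^i\wedge\theta^U}{U}
+\ep\ep'\,\frac{u\cdot\zeta'-u'\cdot\zeta}{\kappa UV}\,\theta^U\wedge\theta^V .
\end{equation}

The Levi-Civita connection is $\omega+K$, with $K$ linear in the torsion. This adds $DK+K\wedge K$ to the curvature, where $D$ is the exterior covariant derivative of $\omega$. At order $\ep$ the only singular part of $K$ is $K_{Vi}\propto(U/V)\zeta_i\theta^V$. At order $\ep'$ it is $K_{Ui}\propto(V/U)\zeta'_i\theta^U$. At order $\ep\ep'$ the torsion is one-sided, because of the factor $\xi^\mu$ in (\ref{curv}).

It follows that $DK+K\wedge K$ is one-sided at order $\ep\ep'$. At order $\ep$ it has a simple pole. At $U=V=0$ this pole lies in the components $R_{ViUV}$, so pair symmetry fixes it from (\ref{curv}).

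For the matter fields, put $\cE_i=E_i+B_{ij}u^j$ and $\cE'_i=E'_i+B_{ij}u'^j$. Since $A_t=O(z)$, the singular parts are
\begin{align}
\hat F:&\quad \ep\,\cE_i\theta^i\wedge dv+\ep'\cE'_i\theta^i\wedge d\bar v+\ep\ep'\big(u\cdot E'-u'\cdot E+B_{ij}u^iu'^j\big)\,dv\wedge d\bar v,\nonumber\\
d\hat\phi^I:&\quad \ep\,(k^I\cdot u)\,dv+\ep'(k^I\cdot u')\,d\bar v .
\end{align}
At $x=0$ we have $dv=\theta^V/\kappa V$ and $d\bar v=-\theta^U/\kappa U$.

With $n=dU\wedge dV$, define for a covector $\ell$ the following variation of $(R_{\mu\nu\rho\sigma},F,\nabla\phi^I)$:
\begin{equation}
\Delta_X(\ell)=\Big(-\kappa\big[n\otimes(\zeta\wedge\ell)+(\zeta\wedge\ell)\otimes n\big],\ \ \cE\wedge\ell,\ \ (k^I\cdot u)\,\ell\Big).
\end{equation}
The poles at orders $\ep$ and $\ep'$ are $\Delta_X(dV)/\kappa V$ and $-\Delta_Y(dU)/\kappa U$. At order $\ep\ep'$, the only components with a residue are
\begin{equation}
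\delta R_{UVUV}=-\frac{u\cdot\zeta'-u'\cdot\zeta}{\kappa UV},\qquad
\delta F_{UV}=\frac{u\cdot E'-u'\cdot E+B_{ij}u^iu'^j}{\kappa^2UV}.
\end{equation}
Their coefficients in $\LL$ are the Wald entropy density \cite{IW} and the charge density,
\begin{equation}
s=-2\pi\sqrt h\,\frac{\partial L}{\partial R_{UVUV}},\qquad \rho=\sqrt h\,\frac{\partial L}{\partial F_{UV}} .
\end{equation}
In these derivatives, components related by index symmetries are varied together. Collecting terms, we obtain
\begin{equation}
\boxed{\begin{aligned}
\RR={}&Ts\,(u\cdot\zeta'-u'\cdot\zeta)+\rho\,\big(u\cdot E'-u'\cdot E+B_{ij}u^iu'^j\big)\\
&-\sqrt h\,L''\big(\Delta_X(dV),\Delta_Y(dU)\big),
\end{aligned}}\label{hom}
\end{equation}
where $L''$ is the Hessian of $L$ in $(R_{\mu\nu\rho\sigma},F,\nabla\phi)$ at the horizon. The $d$ linear equations $\partial\RR/\partial u'=0$ fix $u$. The fluxes are $\bar J=\partial\RR/\partial E'$ and $\bar Q=\partial\RR/\partial\zeta'$.

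\subsection{Gauss-Bonnet, Lovelock and curvature-squared terms}

Take $L=L_g-\frac12G_{IJ}\nabla\phi^I\cdot\nabla\phi^J-\frac14ZF^2$. Here $L_g$ is any function of the metric, the curvature and the scalars other than the axions. The last term of (\ref{hom}) becomes $u'\gamma u+\cE'\sigma_0\cE+T\zeta'\bar\kappa_0\zeta$, with
\begin{equation}
\gamma_{ij}=\sqrt h\,G_{IJ}k^I_ik^J_j,\qquad \sigma_0^{ij}=\sqrt h\,Zh^{ij},\qquad
\bar\kappa_0^{ij}=-4\pi^2T\sqrt h\,\frac{\partial^2L_g}{\partial R_{UVUi}\,\partial R_{UVVj}} .
\end{equation}
The equation for $u$ is $\cM u=(\rho+B\sigma_0)E+Ts\zeta$, where $\cM=\gamma-\rho B-B\sigma_0B$. This matrix is invertible when $\gamma$ and $\sigma_0$ are positive definite, because its symmetric part is then positive definite. We find
\begin{equation}
\begin{aligned}
\sigma&=\sigma_0+(\rho+\sigma_0B)\cM^{-1}(\rho+B\sigma_0),&\qquad \alpha&=s\,(\rho+\sigma_0B)\cM^{-1},\\
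\bar\kappa&=\bar\kappa_0+Ts^2\cM^{-1},& \bar\alpha&=s\,\cM^{-1}(\rho+B\sigma_0).
\end{aligned}\label{cond}
\end{equation}
Suppose $B=B_{xy}$ is the only component, and $\gamma$, $\sigma_0$ are block diagonal and isotropic in the $xy$-plane. Then
\begin{equation}
\sigma_{xx}=\frac{\gamma(\rho^2+\sigma_0^2B^2+\sigma_0\gamma)}{(\gamma+\sigma_0B^2)^2+\rho^2B^2},\qquad
\sigma_{xy}=\frac{\rho B(\rho^2+\sigma_0^2B^2+2\sigma_0\gamma)}{(\gamma+\sigma_0B^2)^2+\rho^2B^2}.
\end{equation}
These are the Hall formulas of \cite{HFC}, now valid for every $L_g$. We draw three further consequences.

First, the formula for $\sigma$ remains true if $L_g$ contains any number of covariant derivatives of its arguments. For $\zeta=\zeta'=0$, the metric $\hat g$ is the pull-back of $g$ by $x\to x-\ep uv-\ep'u'\bar v$. This map has unit Jacobian and preserves the scalars in $L_g$. So $L_g$ contributes nothing to the mixed variation.

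Second, let $L_g=R-\mathcal V(\phi)+\sum_{n\geq2}\lambda_n(\phi)\,\mathrm{Lov}_n$, a sum of Lovelock densities with arbitrary dilaton couplings. Each density is a generalised Kronecker delta contracted with curvatures. Its nonzero terms contain at most four indices in the $UV$-plane, two upper and two lower. The product $R_{UVUi}R_{UVVj}$ has six, so $\bar\kappa_0=0$. The same counting leaves only powers of $R_{ijkl}$ in $\partial\,\mathrm{Lov}_n/\partial R_{UVUV}$, and $R_{ijkl}$ vanishes on the flat horizon. Hence $s=4\pi\sqrt h$.

All the conductivities (\ref{cond}) therefore keep their Einstein form. This answers the question in \cite{HFC}: a dilaton-dependent Gauss-Bonnet coupling acts only by changing the horizon values of the background fields.

Third, this cancellation is special. Add $c_1R^2+c_2R_{\mu\nu}R^{\mu\nu}+c_3R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ to $L_g$, where the $c_i$ may depend on the dilaton. The mixed second derivatives of the three invariants are $0$, $-4h^{ij}$ and $-16h^{ij}$. Thus
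\begin{equation}
\bar\kappa_0^{ij}=16\pi^2T\,(c_2+4c_3)\,\sqrt h\,h^{ij}. \label{k0}
\end{equation}
At $B=0$, the two-derivative relation $\rho\bar\kappa=Ts\alpha$ is replaced by $\rho\bar\kappa-Ts\alpha=\rho\bar\kappa_0$.

A field redefinition gives a check of (\ref{k0}). Take a neutral brane with canonical axions $\chi^i=kx^i$, no dilaton, $h_{ij}=h_0\delta_{ij}$, and only $c_2\neq0$. At leading order $R_{\mu\nu}=\Lambda g_{\mu\nu}+\frac12\partial_\mu\chi^i\partial_\nu\chi^i$ with constant $\Lambda$, so $s=4\pi\sqrt h\,(1+2c_2\Lambda)$. To first order in $c_2$, a redefinition of the metric replaces $R_{\mu\nu}$ in the correction by this expression and preserves $s$ \cite{JKM}. In the new theory, (\ref{hom}) gives $\bar\kappa_0=0$ and
\[
\gamma_{\rm new}=\frac{s}{4\pi}\,k^2\Big(1-2c_2\Lambda-\frac{c_2k^2}{h_0}\Big)=\gamma\Big(1-\frac{c_2k^2}{h_0}\Big).
\]
Then $Ts^2/\gamma_{\rm new}=Ts^2/\gamma+16\pi^2Tc_2\sqrt h/h_0$, in agreement with (\ref{cond}) and (\ref{k0}).

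\section{DC conductivities and the entropy function}

Equation (\ref{hom}) uses only the horizon values of the arguments of $L$. Temperature enters it explicitly only through $T\zeta$ and $T\zeta'$. Suppose that as $T\to0$ those values tend to the values on a solution
\begin{equation}
ds^2=l^2\Big(-r^2dt^2+\frac{dr^2}{r^2}\Big)+h_{ij}dx^idx^j,\qquad F=e\,dr\wedge dt+\tfrac12B_{ij}dx^i\wedge dx^j ,
\end{equation}
with constant dilatons and linear axions. Such solutions are the critical points of the entropy function \cite{Sen}
\begin{equation}
2\pi\big(e\rho-l^2\sqrt h\,L\big)
\end{equation}
with respect to $l$, $e$, $h_{ij}$ and the dilatons, at fixed $\rho$, $B_{ij}$ and $k^I_i$. The critical value is $s$.

If the equation for $u$ stays invertible, then $\sigma$, $\alpha$, $\bar\alpha$ and $\bar\kappa/T$ have finite limits. They are given by (\ref{hom}) at the critical point, with $R_{UVUV}=1/l^2$ and $F_{UV}=e/l^2$. This extends the method of \cite{Erd,HFC} to all the Lagrangians of section 4.1. The whole matrix $h_{ij}$ must be varied. In five bulk dimensions a magnetic field has anisotropic stress, so the isotropic metric and axions used in \cite{HFC} do not solve all the equations when $B\neq0$.

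\section{Summary}

We have shown that the DC response of a holographic lattice obeys a closed system of horizon equations in every covariant, gauge-invariant theory of a metric, a Maxwell field and neutral scalars. The equations and the transport fluxes are both contained in (\ref{main}). They imply the Onsager relations, and they fix the conductivities to all orders in the derivative expansion. For linear axion backgrounds and the Lagrangians of section 4.1 they reduce to the algebraic formula (\ref{hom}).

We assumed a bifurcate horizon and the existence of the bulk DC perturbation. At finite coupling closure still holds, but we have not excluded source-free solutions of the horizon system, which a given model may possess. Chern-Simons terms and charged condensates lie outside our assumptions. It would be interesting to extend the residue formula to both.

\end{document}
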